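\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Explicit Solution for Boundary Inflection]
{Explicit Solution and Differential Transcendence for Scattering by Boundary Inflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Popov's inner problem for the scattering of a whispering gallery mode at an inflection point of the boundary. The problem is reduced to one scalar Volterra equation in a spectral variable, with an explicit entire kernel built from the Airy function. Its Neumann series converges factorially. It gives the boundary flux, the wave field and the searchlight amplitude of every mode, and hence the scattering operator, as contour integrals. We also prove that the series cannot be replaced by a finite formula in the classical special functions. Neither the flux nor the searchlight amplitude satisfies an algebraic differential equation, and the spectral amplitude satisfies none even with arbitrary meromorphic coefficients.
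\end{abstract}

\maketitle

\section{Introduction}

The canonical problems of high-frequency diffraction describe a wave field where ray methods fail. At a caustic the answer is the Airy function, and at a ray grazing a convex boundary it is a Fock integral of a quotient of Airy functions. This work concerns the canonical problem for a simple inflection of the boundary. It was posed by M.M. Popov in 1976 \cite{P79}, and the recent accounts \cite{HOS,SK,OOTHG} all record that no formula for its solution is known.

Let $U$ solve $\Delta U+k^2U=0$ and vanish on a curve with arclength $s$ and curvature $-\beta s+O(s^2)$, $\beta>0$. For large $k$, whispering gallery modes travel along the concave part $s<0$ in a layer of thickness $O(k^{-2/3})$. Near $s=0$ one writes $U\sim e^{iks}\psi(x,t)$, where $x=\beta^{1/5}k^{3/5}n$, $t=\beta^{2/5}k^{1/5}s$, and $n$ is the distance to the boundary. The function $\psi$ solves a Schr\"odinger equation on a half-line, in which the variables do not separate.

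Past the inflection the wave leaves the boundary as a beam around the tangent line, called the searchlight. Smyshlyaev and Kamotski \cite{SK} proved that this beam has a limiting amplitude $G_0$, and that the map from incoming modes to amplitudes is unitary. They obtain $G_0$ by compactness, which leaves open what this function is.

Theorem \ref{thm1} below determines $G_0$, and the whole solution. We write the boundary flux as a Laplace integral over the spectral parameter $E$ of the Airy operator. If the curvature were constant, the amplitude of this integral would be annihilated by multiplication by $\Ai(-E)$, which is the usual quantisation condition. We show that the entire effect of the inflection is to add to this multiplier an explicit Volterra operator. The amplitude is then found by iteration.

It is natural to ask whether the resulting series can be summed in terms of known functions, as was hoped for in the search for contour integral solutions \cite{K1,HOS}. Theorem \ref{thm2} shows that it cannot. The inflection couples each mode to infinitely many others, and this is incompatible with any algebraic differential equation.

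Section \ref{s2} formulates the problem and states the two theorems, and Section \ref{s3} interprets them. The proofs occupy Sections \ref{s4} and \ref{s5}.

\section{Formulation, earlier work, and the main results}\label{s2}

Popov's problem is to solve
\begin{equation}\label{pde}
i\psi_t=-\tfrac12\psi_{xx}-xt\,\psi\quad(x>0,\ t\in\R),\qquad \psi(0,t)=0,
\end{equation}
with a given incoming mode. Let $-\nu_1>-\nu_2>\dots$ be the zeros of $\Ai$, and let $\phi_j(\xi)=\Ai(\xi-\nu_j)/\Ai'(-\nu_j)$, so that $\phi_j$ has unit norm in $L^2(0,\infty)$ and $\phi_j'(0)=1$. Put
\begin{equation}\label{vars}
\xi=(-2t)^{1/3}x,\qquad z=\tfrac{3i}{20}(-2t)^{5/3}.
\end{equation}
For complex $t$ we take $\arg(-2t)=\arg t-\pi$. Thus $z$ lies on the Riemann surface of the logarithm, and
\[
\arg z=\tfrac53\arg t-\tfrac{7\pi}{6}.
\]
The $j$-th solution $\psi_j$ of \eqref{pde} is specified by
\begin{equation}\label{inc}
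\bigl\|\psi_j(\cdot,t)-(-2t)^{1/6}e^{\nu_jz}\phi_j(\xi)\bigr\|_{L^2(0,\infty)}\to0,\qquad t\to-\infty .
\end{equation}
Its existence and uniqueness were proved in \cite{P82}, and its smoothness and rapid decay in $x$ in \cite{BS2}. We call $f_j(t)=\partial_x\psi_j(0,t)$ the \emph{flux}.

The searchlight variables were introduced in \cite{BS1}. For $t>0$ define $G$ by
\begin{equation}\label{SL}
\psi_j(x,t)=t^{-1/2}\exp\bigl\{\tfrac{7i}{120}t^5+\tfrac i2\eta t^3+\tfrac i2\eta^2t\bigr\}\,G(\eta,t),\qquad \eta=\frac xt-\frac{t^2}{6},
\end{equation}
with $G=0$ for $\eta<-t^2/6$. By Theorem 1 of \cite{SK}, $G(\cdot,t)$ converges in $L^2(\R)$ as $t\to+\infty$. The limit $G_0^{(j)}$ is the \emph{searchlight amplitude}.

Earlier attempts at a formula took two routes. Popov \cite{P86} expressed the searchlight amplitude as an integral of the flux, assuming that the flux decays rapidly, but the flux itself remained unknown. Kazakov \cite{K1} and Hewett, Ockendon and Smyshlyaev \cite{HOS} studied contour integrals with a quintic phase. These solve the differential equation exactly, but meet the boundary condition only asymptotically. A formal scheme producing solutions of the boundary-value problem is proposed in \cite{K2}, and the analogous problem without a boundary is solved in \cite{OOTHG}.

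To state our result, define, with principal branches near $\sigma=1$,
\begin{gather}
y(\sigma)=\frac53(\sigma-1)\Bigl(\frac{3\sigma^2+9\sigma+8}{20}\Bigr)^{1/3},\nonumber\\
K(E,E')=-\frac53\,\operatorname*{Res}_{\sigma=1}\ \frac{\sigma^{1/2}}{y(\sigma)^2}\,\Ai'\Bigl(\frac{E-\sigma^{5/3}E'}{y(\sigma)}\Bigr).\label{K}
\end{gather}
The residue is an integral over a fixed small circle, so $K$ is entire in both variables. Let $\mathcal K(E,E')=K(E,E')/\Ai(-E)$. Call a piecewise smooth path \emph{admissible} if it starts at $\nu_j$ and afterwards avoids all the points $\nu_k$. Integrating along such a path, set
\begin{multline}\label{series}
F_j(E)=\mathcal K(E,\nu_j)+\sum_{n=1}^\infty\int_{\nu_j}^{E}dE_1\int_{\nu_j}^{E_1}dE_2\cdots\int_{\nu_j}^{E_{n-1}}dE_n\\
\times\mathcal K(E,E_1)\,\mathcal K(E_1,E_2)\cdots\mathcal K(E_n,\nu_j).
\end{multline}
This is the Neumann series of the Volterra equation
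\begin{equation}\label{volt}
\Ai(-E)\,F_j(E)=K(E,\nu_j)+\int_{\nu_j}^EK(E,E')\,F_j(E')\,dE'.
\end{equation}

Let $F_j^+$ and $F_j^-$ be the branches in the cut plane $\C\setminus[\nu_1,\infty)$ that are reached from $\nu_j$ through the upper and the lower half-plane. Let $C_j^\gamma$ be a contour that leaves $\nu_j$ into the upper half-plane, stays in the cut plane, and ends with a ray of direction $e^{i\gamma}$. Finally, put
\begin{gather}
\Phi(t,\eta)=\tfrac i2\bigl(\eta^2t+\tfrac13\eta t^3+\tfrac1{20}t^5\bigr),\nonumber\\
Q(E,\eta)=\frac{e^{-3\pi i/4}}{2\sqrt{2\pi}}\int_{i\infty}^{\infty e^{i\pi/10}}(-2t)^{1/2}\,e^{Ez(t)+\Phi(t,\eta)}\,dt,\label{Q}
\end{gather}
where the contour consists of the rays $\arg t=\pi/2$ and $\arg t=\pi/10$.

\begin{theorem}\label{thm1}
Let $j\geq1$.
\begin{enumerate}
\item[(i)] On every admissible path the $n$-th term of \eqref{series} is $O(C^n/n!)$. The sum is holomorphic at $\nu_j$ and along the path. Moreover, $F_j^+(E)=O(|E|^{-7/10})$ as $E\to\infty$ in closed subsectors of $\pi/6<\arg E<11\pi/6$.
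\item[(ii)] The flux is an entire function. If $\pi/6<\gamma<11\pi/6$, $t\neq0$ and $|\arg z+\gamma-\pi|<\pi/2$, then
\begin{equation}\label{flux}
f_j(t)=(-2t)^{1/2}\Bigl(e^{\nu_jz}+\int_{C_j^\gamma}F_j^+(E)\,e^{Ez}\,dE\Bigr).
\end{equation}
The choice $\gamma=\pi/2$ covers all $t<0$, and $\gamma=7\pi/4$ covers all $t>0$.
\item[(iii)] The searchlight amplitude is the entire function
\begin{equation}\label{G0}
G_0^{(j)}(\eta)=Q(\nu_j,\eta)+\int_{C_j^{7\pi/4}}F_j^+(E)\,Q(E,\eta)\,dE .
\end{equation}
\item[(iv)] For $x>0$ and $t\in\R$ the wave field is
\begin{equation}\label{field}
\psi_j(x,t)=\frac1{4\pi i}\int_{\R}e^{i(\eta+t^2/2)x-\Phi(t,\eta)}\int_{\infty e^{9\pi i/10}}^{t}f_j(t')\,e^{\Phi(t',\eta)}\,dt'\,d\eta .
\end{equation}
\end{enumerate}
\end{theorem}

An analytic function $u$ is \emph{differentially algebraic} over a field of functions if $P(u,u',\dots,u^{(r)})=0$ for some non-zero polynomial $P$ with coefficients in that field. Otherwise it is \emph{differentially transcendental}.

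\begin{theorem}\label{thm2}
Let $j\geq1$.
\begin{enumerate}
\item[(i)] The flux $f_j$ and the searchlight amplitude $G_0^{(j)}$ are differentially transcendental over the field of rational functions.
\item[(ii)] The spectral amplitude $F_j$ is differentially transcendental over the field of all meromorphic functions on $\C$.
\end{enumerate}
\end{theorem}

\begin{remark}
Several tools in the proofs are adapted from elsewhere. The substitution \eqref{gauge} is Popov's \cite{P82}. Passing to the spectral plane by a Laplace transform is classical for finite systems of ordinary differential equations \cite{BJL}. Identity \eqref{global} is a global relation in the sense of Fokas \cite{Fo}. Degenerate saddle points of a quintic phase are central to \cite{K1,HOS}. The derivations in Lemma \ref{lem8} are \'Ecalle's alien derivations \cite{Ec}; we prove the properties of them that we need.
\end{remark}

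\section{Interpretations of Theorems \ref{thm1} and \ref{thm2}: scattering operator, Borel summation and closed forms}\label{s3}

The scattering operator of \cite{SK} is the map $(a_j)\mapsto\sum_ja_jG_0^{(j)}$ from $l^2$ to $L^2(\R)$. Formula \eqref{G0} gives it explicitly, with no unknown boundary data left. The first term is what one gets by continuing the flux of the incoming mode unchanged into complex $t$. The integral is the exact correction.

This integral converges fast. On the last ray of the contour, $Q(E,\eta)=O(e^{-c|E|^{3/2}})$ for bounded $\eta$. To see this, replace the part of the contour in \eqref{Q} with $|z|<\varepsilon|E|^{1/2}$ by a circular arc, where $\varepsilon$ is small.

Applying Watson's lemma to \eqref{flux} with $\gamma=\pi/2$ gives
\[
f_j(t)\sim(-2t)^{1/2}e^{\nu_jz}\Bigl(1+\sum_{n\geq0}F_j^{(n)}(\nu_j)(-z)^{-n-1}\Bigr),\qquad t\to-\infty .
\]
Thus the whispering gallery series for the flux is Borel summable, and its sum is the flux. The series diverges, since $F_j$ is not entire by Lemma \ref{lem7}. As a check on \eqref{K}, equation \eqref{volt} gives $F_j(\nu_j)=-8\nu_j^2/375$. This agrees with the value $-\frac1{25}\int_0^\infty\xi^2\phi_j^2\,d\xi$ given by first-order perturbation theory for \eqref{gauge}.

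Functions that are differentially algebraic over the rational functions are closed under algebraic operations, composition, differentiation and integration, see \cite{Os}. They include the elementary, Airy, Bessel, hypergeometric and Painlev\'e functions. They also include integrals, between valleys, of an algebraic function times the exponential of a polynomial, such as those of \cite{K1,OOTHG}. By Theorem \ref{thm2}(i), no finite expression in these functions equals $f_j$ or $G_0^{(j)}$.

Part (ii) deals with formulas of Fock type. The amplitude in \eqref{flux} is not a quotient of Airy functions. Nor can it be obtained from any meromorphic functions by finitely many algebraic operations, exponentiations and quadratures.

\section{Proof of Theorem \ref{thm1}}\label{s4}

We first construct a spectral amplitude $\tilde F_j$ by operator methods and prove \eqref{flux} for it. We then show that it solves \eqref{volt}. Constants $C,c>0$ may depend on $j$, and $\|\cdot\|$ is the $L^2$ norm on a half-line.

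Let $A=-\partial_\xi^2+\xi$, with the Dirichlet condition at $\xi=0$. A direct calculation shows that
\begin{equation}\label{gauge}
\psi=(-2t)^{1/6}e^{-ix^2/(6t)}\,v(\xi,z)\quad\text{turns \eqref{pde} into}\quad v_z-Av+\frac{\xi^2}{25z^2}\,v=0 .
\end{equation}
The first lemma solves the Laplace transform of this equation.

\begin{lemma}\label{lem1}
There are functions $V(E,\xi)$ and $w(E,\xi)$, holomorphic in $E$ at $\nu_j$ and along admissible paths, and holomorphic in $\xi$ for $|\arg\xi|<\pi/8$, such that
\begin{equation}\label{Vw}
25(A-E)V=w,\qquad w_{EE}=\xi^2V,\qquad w|_{E=\nu_j}=0,\quad w_E|_{E=\nu_j}=\xi^2\phi_j .
\end{equation}
Their $L^2$ norms on the rays of this sector are bounded, locally uniformly in $E$. The function $\tilde F_j(E):=V_\xi(E,0)$ is real for real $E$ near $\nu_j$. For large $m$, its branch in the upper half-plane satisfies
\begin{equation}\label{order}
|\tilde F_j^+(E)|\leq\exp\bigl(C|E|^{9/4}\bigr),\qquad |E|=\tfrac12(\nu_m+\nu_{m+1}),\quad \Im E\geq0 .
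\end{equation}
\end{lemma}

\begin{proof}
1. Let $\theta(\xi)=\pi\bigl(\Ai(-E)\Bi(\xi-E)-\Bi(-E)\Ai(\xi-E)\bigr)$. Then
\[
(A-E)^{-1}g=\frac{1}{\Ai(-E)}\Bigl(\Ai(\xi-E)\int_0^\xi\theta g\,d\xi'+\theta(\xi)\int_\xi^\infty\Ai(\xi'-E)\,g\,d\xi'\Bigr).
\]
By the Airy asymptotics, this operator preserves the class of entire functions that decay faster than every exponential in $|\arg\xi|\leq\pi/8$. For bounded $E$, its norm in $L^2$ on each ray of the sector is at most $C/|\Ai(-E)|$. Define functions of that class by $w_0=(E-\nu_j)\xi^2\phi_j$ and
\[
w_{n+1}(E)=\frac1{25}\int_{\nu_j}^E(E-E')\,\xi^2(A-E')^{-1}w_n(E')\,dE' .
\]
The pole of the resolvent at $\nu_j$ is cancelled because $w_n(\nu_j)=0$. It suffices to prove that $w=\sum w_n$ converges, and to put $V=\frac1{25}(A-E)^{-1}w$.

2. Fix a ray, and an admissible path of length $L$ in the disc $|E|\leq R$, where $R\geq100$. Let $\ell$ be the arclength from $\nu_j$. Choose $N\geq1$ such that $\|(A-E)^{-1}\|\leq NL/\ell$ on the path.

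For $0\leq\beta\leq1$ let $\rho_\beta=\exp\{\beta(|\xi|-3R)_+\}$. Let $\chi$ increase linearly from $0$ at $|\xi|=2R$ to $1$ at $|\xi|=3R$, and be constant elsewhere. Put $\mu=\chi\rho_\beta|\xi|^{1/2}$. Multiply $(A-E)u=g$ by $\mu^2\bar u$, integrate in $|\xi|$ and take the real part. Since $\cos(2\arg\xi)\geq2^{-1/2}$, and $\Re(\xi-E)\geq|\xi|/3$ on the support of $\chi$,
\[
\tfrac13\|\chi\rho_\beta\xi u\|^2\leq2\|\mu'u\|^2+\|\rho_\beta g\|\,\|\chi\rho_\beta\xi u\| .
\]
Here $|\mu'|\leq2\mu+CR^{-1/2}$ and $\mu^2\leq|\chi\rho_\beta\xi|^2/200$. Hence
\[
\|\chi\rho_\beta\xi u\|\leq C\bigl(\|\rho_\beta g\|+R^{-1/2}\|u\|\bigr).
\]
As $|\xi|\rho_{\beta-1/n}\leq(3R+n)\rho_\beta$, it follows for $1/n\leq\beta\leq1$ that
\[
\|\rho_{\beta-1/n}\,\xi^2(A-E)^{-1}g\|\leq\frac{L}{\ell}\,M_n\|\rho_\beta g\|,\qquad M_n=C\bigl(R^2N+n+nNR^{-1/2}\bigr).
\]

3. We have $\|\rho_1w_0\|\leq C\ell$. Apply the last estimate $n$ times, lowering $\beta$ from $1$ to $0$, and use $\int_0^\ell(\ell-\ell')\ell'^m\,d\ell'=\ell^{m+2}/((m+1)(m+2))$. This gives
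\begin{equation}\label{wn}
\|w_n(E)\|\leq C\ell\,\frac{(M_nL^2)^n}{(n!)^2}.
\end{equation}
So the series converges in $L^2$ uniformly over the rays, and locally uniformly in $E$. By the mean value property it also converges locally uniformly in the open sector. This proves \eqref{Vw}. Reality is clear from the construction.

4. For \eqref{order} use the real ray, where $A$ is self-adjoint, and let $R=|E|$. Take the path that goes vertically from $\nu_j$ to the circle of radius $R$ and then along it. Then $L\leq CR$. Since $\nu_{m+1}-\nu_m\geq c\nu_m^{-1/2}$, we may take $N=CR^{1/2}$. By \eqref{wn},
\[
\|w\|\leq CR\sum_n\frac{(CR^2)^n(R^{5/2}+n)^n}{(n!)^2}\leq\exp(CR^{9/4}).
\]
Finally, $|V_\xi(E,0)|\leq C(\|V\|+\|V_{\xi\xi}\|_{L^2(0,1)})\leq CR^{3/2}\|w\|$.
\end{proof}

We now use $V$ to continue $\psi_j$ to complex time. Let $\mathcal E$ be the Fr\'echet space of functions $u$ with $e^{\beta x}u\in L^2(0,\infty)$ for all $\beta$. Write
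\[
h_j(z)=(-2t)^{-1/2}f_j(t),\qquad E_M=\nu_j+Me^{3\pi i/4}.
\]

\begin{lemma}\label{lem2}
The solution $\psi_j$ is an entire function of $t$ with values in $\mathcal E$, and $f_j$ is entire. For some $\lambda>0$, both $\|\psi_j(\cdot,t)\|$ and $|f_j(t)|$ are $O(e^{\lambda|z|})$ in closed subsectors of $0<\arg t<3\pi/2$. For each $M\geq4\nu_j$,
\begin{equation}\label{trunc}
h_j(z)=e^{\nu_jz}+\int_{\nu_j}^{E_M}\tilde F_j^+(E)\,e^{Ez}\,dE+O(e^{-Mz/6}),\qquad z\to+\infty .
\end{equation}
\end{lemma}

\begin{proof}
1. Given data in $\mathcal E$ at $t_0\in\C$, problem \eqref{pde} has a unique solution that is holomorphic in $\Im t<\Im t_0$ with values in $\mathcal E$ and takes the data non-tangentially. It depends continuously on the data. Indeed, $\tilde\psi=e^{(\beta-it^2/2)x}\psi$ has to solve
\[
\tilde\psi_t=\tfrac i2\bigl(\partial_x-\beta+\tfrac i2t^2\bigr)^2\tilde\psi .
\]
This is a Dirichlet heat equation with lower-order terms whose coefficients are polynomials in $t$. Its Duhamel series along segments from $t_0$ converges in $H^1_0$, because $\|\partial_xe^{is\partial_x^2/2}\|\leq C|\Im s|^{-1/2}$ for $\Im s<0$, and its terms are holomorphic in $t$. By uniqueness, $\psi$ does not depend on $\beta$.

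2. Let $u_t-\frac i2u_{xx}-ixtu=g$ and $u(0,t)=0$. Along a path $t(\ell)$ parametrised by arclength,
\[
\frac d{d\ell}\|u\|^2=\Im\dot t\,\|u_x\|^2-2\Im(t\dot t)\,\|x^{1/2}u\|^2+2\Re\langle\dot tg,u\rangle .
\]
Call the path \emph{dissipative} if $\Im t$ does not increase and $\Im t^2$ does not decrease along it. On such a path $\frac d{d\ell}\|u\|\leq\|g\|$. If also $\Im\dot t\leq-c$, the same calculation with a weight gives
\begin{equation}\label{weighted}
\frac d{d\ell}\|e^{\beta x}u\|\leq C\beta^2\|e^{\beta x}u\|+\|e^{\beta x}g\|.
\end{equation}
Put $t_\rho=\rho e^{7\pi i/10}$, so that $z(t_\rho)>0$. If $t$ lies in the closed second quadrant and $\rho\geq2|t|$, the segment from $t_\rho$ to $t$ is dissipative. So are horizontal segments running to the right in the first quadrant, and vertical segments running downwards in the third.

3. Let $\psi^M$ correspond by \eqref{gauge} to
\[
v^M=e^{\nu_jz}\phi_j+\int_{\nu_j}^{E_M}V(E,\xi)\,e^{Ez}\,dE .
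\]
We consider it in the sector $\Sigma=\{13\pi/20\leq\arg t\leq\pi\}$. There $|\arg\xi|<\pi/8$ and $-\pi/12\leq\arg z\leq\pi/2$. The factor $e^{-ix^2/(6t)}$ has modulus $\exp\{-x^2\Im t/(6|t|^2)\}$. So $\psi^M$ is holomorphic with values in $\mathcal E$ inside $\Sigma$, and continuous in $L^2$ up to the negative axis.

By \eqref{Vw} and two integrations by parts,
\[
v^M_z-Av^M+\frac{\xi^2}{25z^2}v^M=\frac{e^{E_Mz}}{25z^2}\,(w_E-zw)\big|_{E=E_M}.
\]
In $\Sigma$ we have $|e^{E_Mz}|\leq e^{-M|z|/4}$. Hence, for $|t|\geq1$, the residual $g$ of $\psi^M$ satisfies
\[
\|g(t)\|\leq C_Me^{-M|z|/4}\quad(t\in\Sigma),\qquad \|e^{\beta x}g(t_\rho)\|\leq C_Me^{C\beta^2\rho-Mz(t_\rho)/4}.
\]

4. For integers $n\geq1$ let $u_n$ be the solution of \eqref{pde} with $u_n=\psi^M$ at $t_n$. Since $z(t_\rho)=c\rho^{5/3}$, estimate \eqref{weighted} shows that for $m>n>\rho_0$
\[
\|e^{\beta x}(u_m-u_n)(t_{\rho_0})\|\leq\int_n^\infty e^{C\beta^2\rho}\,\|e^{\beta x}g(t_\rho)\|\,d\rho\to0\qquad(n\to\infty).
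\]
As $\rho_0$ is arbitrary, Step 1 shows that $u_n$ converges to a solution $\psi$ that is entire in $t$.

Let $t\in\Sigma$, $|t|\geq1$, and let $n$ be large. The segment from $t_n$ to $t$ is dissipative and lies in $\Sigma$, and its points $t'$ satisfy $|t'|\geq\max(|t|,|t'-t|)$. Integrating $\|g\|$ along it gives
\begin{equation}\label{close}
\|\psi(t)-\psi^M(t)\|\leq C_Me^{-M|z|/5}.
\end{equation}
On the negative axis $z=i|z|$, so the integral in $v^M$ is $O(1/|z|)$ in $L^2$. Also $e^{-ix^2/(6t)}=e^{-\xi^2/(20z)}$ has modulus one and tends to $1$ for each $\xi$. Thus $\psi$ satisfies \eqref{inc}, and by uniqueness $\psi=\psi_j$ for every $M$.

5. By \eqref{close}, $\|\psi_j(t_\rho)\|\leq Ce^{Cz(t_\rho)}$. By Step 2, every $t$ with $0\leq\arg t\leq3\pi/2$ is reached from $t_{2|t|}$ by a dissipative path. This gives the bound on $\|\psi_j\|$. For $u$ as in Step 2 and holomorphic in $t$, the equation and Cauchy's inequality give
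\[
|u_x(0,t)|\leq C(1+|t|)\sup_{|t'-t|\leq1}\|u(t')\|+C\|g(t)\| .
\]
Taking $u=\psi_j$ shows that $f_j$ is entire and obeys the stated bound. Taking $u=\psi_j-\psi^M$ and using \eqref{close} gives \eqref{trunc}.
\end{proof}

The sector in Lemma \ref{lem2} has opening $5\pi/2$ in the variable $z$. This is wide enough to turn \eqref{trunc} into an exact formula.

\begin{lemma}\label{lem3}
We have $\tilde F_j^+(E)=O(|E|^{-7/10})$ at infinity in closed subsectors of $\pi/6<\arg E<5\pi/3$. Formula \eqref{flux} holds with $\tilde F_j^+$ for $\pi/6<\gamma<5\pi/3$.
\end{lemma}

\begin{proof}
In closed subsectors of $-7\pi/6<\arg z<4\pi/3$ we have $|h_j|\leq C|z|^{-3/10}e^{\lambda|z|}$. So the Laplace transforms $\int h_j(z)e^{-Ez}dz$ along the rays of this sector combine into one function $\mathcal F(E)$. In each closed subsector of $-11\pi/6<\arg E<5\pi/3$ it is holomorphic for large $|E|$ and is $O(|E|^{-7/10})$.

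By \eqref{trunc}, the transform along the positive axis differs from
\[
\frac1{E-\nu_j}+\int_{\nu_j}^{E_M}\frac{\tilde F_j^+(E')}{E-E'}\,dE'
\]
by a function holomorphic in $\Re E>-M/6$. As $M$ is arbitrary, this transform continues to the complement of the ray $\nu_j+e^{3\pi i/4}[0,\infty)$. The jump across the ray gives
\[
2\pi i\,\tilde F_j^+(E)=\mathcal F(E)-\mathcal F(Ee^{-2\pi i}).
\]
This identity persists for large $|E|$ with $\pi/6<\arg E<5\pi/3$, and proves the bound.

By rotating the contour, the brackets in \eqref{flux} for different $\gamma$ now continue one another. Their difference from $h_j$ is of exponential type in $\Re z\geq1$. By \eqref{trunc} it decays faster than every exponential on the positive axis. It therefore vanishes, by the Phragm\'en--Lindel\"of theorem.
\end{proof}

We may run the contour along a short real segment to $\nu_j-\delta$, and then on within $7\pi/8\leq\arg(E-\nu_j)<\pi$. This gives
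\begin{equation}\label{local}
h_j(z)=e^{\nu_jz}+\int_{\nu_j}^{\nu_j-\delta}\tilde F_j(E)e^{Ez}dE+O\bigl(|e^{\nu_jz}|e^{-c|z|}\bigr)
\end{equation}
as $z\to\infty$ with $|\arg z|\leq\pi/3$.

The next lemma converts the boundary-value problem into a condition on the flux alone. For $\eta,t\in\C$ let
\[
W(\eta,t)=e^{\Phi(t,\eta)}\int_0^\infty e^{-i(\eta+t^2/2)x}\,\psi_j(x,t)\,dx .
\]

\begin{lemma}\label{lem4}
For all $\eta,t\in\C$,
\begin{equation}\label{global}
W(\eta,t)=-\frac i2\int_{\infty e^{9\pi i/10}}^tf_j\,e^{\Phi}\,dt',\qquad\quad \int_{i\infty}^{\infty e^{9\pi i/10}}f_j\,e^{\Phi}\,dt'=0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\Phi_t=\frac i2(\eta+t^2/2)^2$, equation \eqref{pde} and integration by parts give $W_t=-\frac i2f_je^\Phi$. Let $t\to\infty$ along $\arg t=9\pi/10$ or $\arg t=11\pi/20$. Then eventually $\Im(\eta+t^2/2)\leq-1$ and $\Re\Phi\leq-c|t|^5$, so $W\to0$ by Lemma \ref{lem2}. The second ray may be rotated to $\arg t=\pi/2$, as $e^\Phi$ decays in between.
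\end{proof}

Fourier inversion in the first identity proves \eqref{field}. The integral over $\eta$ converges absolutely, because $\psi_j$ vanishes at $x=0$ and its transform is $O(\eta^{-2})$.

We extract the Volterra equation from the second identity by letting $\eta\to\infty$. Put $\eta=-r^2/2$ and $t=r\sigma$, and let $z=z(r)$. Then $\Phi(r,\eta)=ir^5/15$, and
\begin{equation}\label{phase}
\Phi(r\sigma,\eta)-\Phi(r,\eta)=\frac{ir^5}8\int_1^\sigma(s^2-1)^2ds=\frac{z^3y(\sigma)^3}{3}.
\end{equation}
Note that $y^3$ is a polynomial. We need two contours in the $\sigma$-plane, both arriving at $1$ along the ray $1+e^{-i\pi/5}[0,\infty)$. The contour $\mathcal C_0$ continues along $1+e^{i\pi/5}[0,\infty)$. The contour $\mathcal C_*$ continues along the real axis to $0$, and then along $e^{-3\pi i/5}[0,\infty)$. For either contour $\mathcal C$, define
\begin{align}
I_{\mathcal C}(z)&=\frac{5z}{6\pi i}\,\frac{e^{-ir^5/15}}{r(-2r)^{1/2}}\int_{r\mathcal C}f_j(t)\,e^{\Phi(t,-r^2/2)}dt\label{I}\\
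&=\frac{5z}{6\pi i}\int_{\mathcal C}\sigma^{1/2}h_j(z\sigma^{5/3})\,e^{z^3y^3/3}\,d\sigma .\nonumber
\end{align}

Let $a(\zeta)=\frac1{2\pi i}\int e^{p^3/3-\zeta p}dp$, taken along the two rays tangent to $\mathcal C-1$ at $0$. For $\mathcal C_0$ this is $\Ai(\zeta)$. For $\mathcal C_*$ it is $a_*(\zeta)=e^{i\pi/3}\Ai(e^{-2\pi i/3}\zeta)$, which has no real zeros. Let $K_a$ be the kernel \eqref{K} with $a'$ in place of $\Ai'$. For $b\in\C$ and $B$ holomorphic at $\nu_j$, introduce the formal series
\[
Y_j[b,B]=e^{\nu_jz}\Bigl(b+\sum_{n\geq0}B^{(n)}(\nu_j)(-z)^{-n-1}\Bigr).
\]

\begin{lemma}\label{lem5}
As $z\to\infty$ with $|\arg z|\leq\pi/40$, we have $I_{\mathcal C}(z)\sim Y_j[a(-\nu_j),H]$, where
\begin{equation}\label{H}
H(E)=a(-E)\tilde F_j(E)-K_a(E,\nu_j)-\int_{\nu_j}^EK_a(E,E')\tilde F_j(E')\,dE' .
\end{equation}
Moreover, $K(E,E)=-\frac1{20}E^2\Ai(-E)$.
\end{lemma}

\begin{proof}
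1. On both contours $|\arg(-y^3)|\leq2\pi/5$. On the rays from $1$ this follows from \eqref{phase}, since $(s^2-1)^2ds$ has argument in $\pm[3\pi/5,\pi]$. On $[0,1]$ it is obvious. On the last ray it holds for each of the four terms of $\frac8{15}-\sigma+\frac23\sigma^3-\frac15\sigma^5$, which is a positive multiple of $-y^3$. Hence
\[
\Re(z^3y^3)\leq-c|z|^3|\sigma-1|^3(1+|\sigma|)^2 .
\]
By Lemma \ref{lem2}, the part of $\mathcal C$ outside a small disc about $1$ contributes $O(e^{-c|z|^3})$. Inside the disc we may replace $h_j$ by the main terms of \eqref{local}, with an error $O(|e^{\nu_jz}|e^{-c|z|})$.

2. Consider first a single exponential $e^{E'z}$ in place of $h_j$, with $\nu_j-\delta\leq E'\leq\nu_j$. Use $y$ as a coordinate near $\sigma=1$, and put
\[
\mathsf c(y,q)=\frac53\sigma^{1/2}\frac{d\sigma}{dy}\exp\Bigl\{q\Bigl(\frac{\sigma^{5/3}-1}{y}-1\Bigr)\Bigr\}=\sum_{n\geq0}c_n(q)y^n .
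\]
Since $\sigma^{5/3}=1+y+\frac1{20}y^2+O(y^3)$, we find $c_0=1$ and $c_1=q/20$. In the variable $p=zy$ the local integral is
\[
\frac{e^{E'z}}{2\pi i}\int e^{p^3/3+E'p}\,\mathsf c(p/z,E'p)\,dp .
\]
Taylor's formula in $1/z$ gives, uniformly in $E'$, the expansion $e^{E'z}\sum_n\alpha_n(E')z^{-n}$, where
\[
\alpha_n(E')=\frac1{2\pi i}\int e^{p^3/3+E'p}\,p^nc_n(E'p)\,dp,\qquad \alpha_0(E')=a(-E').
\]

3. Inserting the integral for $a'$ into the definition of $K_a$, we get
\begin{align*}
K_a(E,E')&=\frac1{2\pi i}\int p\,e^{p^3/3+E'p}\operatorname*{Res}_{y=0}\Bigl(y^{-2}\,\mathsf c(y,E'p)\,e^{p(E'-E)/y}\Bigr)dp\\
&=\sum_{n\geq1}\alpha_n(E')\frac{(E'-E)^{n-1}}{(n-1)!}.
\end{align*}
In particular $K(E,E)=\alpha_1(E)=\frac1{20}E\Ai''(-E)$, which is the last assertion. By Watson's lemma, the expansion in Step 2 is also that of
\[
a(-E')e^{E'z}-\int_{E'}^{\nu_j-2\delta}K_a(E,E')\,e^{Ez}\,dE .
\]
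Superpose these expressions according to \eqref{local} and change the order of integration. Up to an error $O(|e^{\nu_jz}||z|^{-n})$ for every $n$, the result is $a(-\nu_j)e^{\nu_jz}+\int_{\nu_j}^{\nu_j-\delta}He^{Ez}dE$. Watson's lemma completes the proof.
\end{proof}

By \eqref{global}, $I_{\mathcal C_0}=0$. So for $a=\Ai$ all Taylor coefficients of $H$ vanish. That is, $\tilde F_j$ solves \eqref{volt} near $\nu_j$, and hence along every admissible path.

Since $K(\nu_j,\nu_j)=0$ and the zeros of $\Ai$ are simple, $\mathcal K(E,E')$ is bounded when $E'$ precedes $E$ on such a path. Thus \eqref{volt} has exactly one bounded solution on the path. It is given by \eqref{series}, whose terms are $O(C^n/n!)$. Therefore
\[
\tilde F_j=F_j .
\]

To reach the positive $t$-axis, and for Theorem \ref{thm2}, we need the singularities of $F_j$. Put
\[
Z_k(E)=\frac1{E-\nu_k}+F_k(E)\log(E-\nu_k).
\]

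\begin{lemma}\label{lem6}
Near $\nu_k$, every branch of $F_j$ is a constant multiple of $Z_k$ plus a holomorphic function.
\end{lemma}

\begin{proof}
Take a point $E_*$ on the boundary of a disc $D$ of small radius $\varepsilon$ about $\nu_k$. For any entire kernel $\kappa$, integration by parts gives
\begin{multline}\label{logs}
\int_{E_*}^E\kappa(E,E')Z_k(E')\,dE'\\
=\Bigl(\kappa(E,\nu_k)+\int_{\nu_k}^E\kappa(E,E')F_k(E')\,dE'\Bigr)\log(E-\nu_k)+\text{holomorphic}.
\end{multline}
Let $\mathcal Au=\Ai(-E)u-\int_{E_*}^EK(E,E')u(E')dE'$. For the given branch, $\mathcal AF_j$ is entire by \eqref{volt}. By \eqref{logs} and equation \eqref{volt} for $F_k$, the function $\mathcal AZ_k$ is holomorphic in $D$.

Consider pairs $(b,u)$, with $b\in\C$ and $u$ holomorphic in $D$ and continuous in $\overline D$, normed by $|b|/\varepsilon+\sup|u|$. The map
\[
(b,u)\mapsto\Ai(-E)\Bigl(\frac b{E-\nu_k}+u\Bigr)
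\]
is an isomorphism onto the space of such functions $u$, and its inverse has norm $O(1/\varepsilon)$. The map $(b,u)\mapsto\mathcal A(bZ_k+u)$ differs from it by an operator of norm $O(\varepsilon^2|\log\varepsilon|)$. This follows by estimating on $\partial D$, since $K=O(\varepsilon)$ on $\overline D\times\overline D$ by Lemma \ref{lem5}. So for small $\varepsilon$ the second map is also onto, and $\mathcal A(bZ_k+u)=\mathcal AF_j$ for some pair. Uniqueness for the regular Volterra equation near $E_*$ gives $F_j=bZ_k+u$.
\end{proof}

We can now finish the proof of Theorem \ref{thm1}. Move a path from $\nu_j$ to $0$ from the upper to the lower half-plane, across $\nu_1,\dots,\nu_{j-1}$ in turn. By Lemma \ref{lem6}, $F_j^+$ is a linear combination of $F_1^-,\dots,F_j^-$. But $F_k^-(E)=\overline{F_k^+(\bar E)}$, which is $O(|E|^{-7/10})$ in closed subsectors of $\pi/3<\arg E<11\pi/6$. Together with Lemma \ref{lem3} this proves (i). Rotating the contour gives (ii) for the remaining $\gamma$.

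For (iii), let $C_j^{7\pi/4}$ follow the upper semicircle from $\nu_j$ to $1$, and then the ray $1+e^{-i\pi/4}[0,\infty)$. If $0\leq\arg t\leq\pi/10$, then $\Re(Ez)\leq-c|E||z|$ on this contour. So $f_j=O(e^{-c|z|})$ in that sector, where $e^\Phi$ is bounded for real $\eta$. By \eqref{global},
\[
\lim_{t\to+\infty}W(\eta,t)=-\frac i2\int_{i\infty}^{\infty e^{i\pi/10}}f_j\,e^\Phi\,dt .
\]
On the other hand, substituting \eqref{SL} into the definition of $W$ gives
\[
W(\eta,t)=t^{1/2}\int_\R G(\eta',t)\,e^{it(\eta-\eta')^2/2}d\eta'=e^{i\pi/4}\sqrt{2\pi}\,\bigl(e^{i\partial_\eta^2/(2t)}G(\cdot,t)\bigr)(\eta).
\]
This tends to $e^{i\pi/4}\sqrt{2\pi}\,G_0^{(j)}$ in $L^2(\R)$. Hence
\begin{equation}\label{Gf}
G_0^{(j)}(\eta)=\frac{e^{-3\pi i/4}}{2\sqrt{2\pi}}\int_{i\infty}^{\infty e^{i\pi/10}}f_j(t)\,e^{\Phi(t,\eta)}\,dt,
\end{equation}
which is entire in $\eta$. Formula \eqref{flux} with $\gamma=7\pi/4$ is valid on both rays of this contour, and the double integral converges absolutely by (i). Changing the order of integration gives \eqref{G0}. Part (iv) was proved after Lemma \ref{lem4}. \hfill$\Box$

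\section{Proof of Theorem \ref{thm2}}\label{s5}

For $k>j$, let $c_{jk}$ be the coefficient of $Z_k$ in the branch $F_j^+$ at $\nu_k$. Put $S_{jk}=-2\pi ic_{jk}$ and $S_{jj}=1$. For real $R>\nu_j$ different from all $\nu_k$, let
\[
\mathcal L_j^\pm(R)=e^{\nu_jz}+\int_{\nu_j}^RF_j^\pm(E)\,e^{Ez}\,dE,
\]
with the path in the upper or the lower half-plane respectively.

Compare two paths from $\nu_j$ to $R$ that pass above $\nu_{j+1},\dots,\nu_{k-1}$ and below all later zeros, except that the first passes above $\nu_k$. By Lemma \ref{lem6}, the two integrals differ by $S_{jk}\mathcal L_k^-(R)$. Summing over $k$ gives
\begin{equation}\label{stokes}
\mathcal L_j^+(R)=\sum_{\nu_j\leq\nu_k<R}S_{jk}\,\mathcal L_k^-(R).
\end{equation}
The next lemma is the source of the transcendence. It rests on the fact that the flux is single-valued in $t$.

\begin{lemma}\label{lem7}
For every $j$, $S_{jk}\neq0$ for infinitely many $k$.
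\end{lemma}

\begin{proof}
Suppose that $S_{jk}=0$ for $k>N$, where $N\geq j$. By Lemma \ref{lem6}, $F_j^+$ continues holomorphically across $(\nu_N,\infty)$. Differentiating \eqref{stokes} in $R$ shows that the continuation is $\sum_{k\leq N}S_{jk}F_k^-$.

This function is bounded at infinity on the rays $\arg E=\pm\pi/5$, by Theorem \ref{thm1}(i) and conjugation. On the arcs between these rays it satisfies \eqref{order}. Since $9/4<5/2$, the Phragm\'en--Lindel\"of theorem shows that it is bounded at infinity in $|\arg E|\leq\pi/5$.

Take \eqref{flux} with $\arg z=\pi$ and $\gamma=\pi/5$, and with a contour through a point $R\in(\nu_N,\nu_{N+1})$. We may now rotate the part beyond $R$ to the direction $-\pi/5$. Using \eqref{stokes} for the rest, we get
\[
h_j(\rho e^{i\pi})=\sum_{k\leq N}S_{jk}\,\overline{h_k(\rho e^{i\pi})},\qquad\rho>0.
\]
By analytic continuation,
\[
h_j(\rho e^{3\pi i})=\sum_{k\leq N}S_{jk}\,\overline{h_k(\rho e^{-i\pi})}.
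\]
The right side tends to zero as $\rho\to\infty$, since $\arg z=-\pi$ corresponds to $\arg t=\pi/10$, where the fluxes decay. But $f_j$ is entire, and a full turn of $t$ changes $\arg z$ by $10\pi/3$. So the left side has modulus $|h_j(\rho e^{-i\pi/3})|$. By \eqref{local} this is asymptotic to $e^{\nu_j\rho/2}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
We first show that the functions $F_k^+$ are linearly independent. If a finite sum $\sum d_kF_k^+$ vanishes, then by \eqref{flux} the function $h=\sum d_kh_k$ is a sum of exponentials and of integrals over finite paths. So $h$ is entire in $z$. Three turns of $t$ about the origin are five turns of $z$, so they leave $h$ unchanged. They also change its sign, because $(-2t)^{1/2}h$ is entire in $t$. Thus $h=0$, and all $d_k=0$ by \eqref{local}.

Suppose that $P(F_j^+,\dots,(F_j^+)^{(r)})=0$, where $P$ has meromorphic coefficients. Take $P$ of least order $r$, and of least degree for that order. Then the derivative of $P$ in its last variable does not vanish identically at $F_j^+$.

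Let $c_{jk}\neq0$. Continuation $n$ times round $\nu_k$ shows that $F_j^++2\pi inc_{jk}F_k^+$ solves the same equation for every integer $n$. As $P$ is a polynomial, $F_j^++\tau F_k^+$ solves it for every $\tau\in\C$. So $F_k^+$ solves the equation linearised at $F_j^+$, which is a linear equation of order $r$. By Lemma \ref{lem7} it then has infinitely many independent solutions, which is impossible.
\end{proof}

The functions in part (i) are entire, so there is no monodromy to use. We work instead with their asymptotic series. Let $H_j$ be the function \eqref{H} for $a=a_*$.

\begin{lemma}\label{lem8}
Let either $(b_k,B_k)=(1,F_k)$ for all $k$, or $(b_k,B_k)=(a_*(-\nu_k),H_k)$ for all $k$. Put $Y_k=Y_k[b_k,B_k]$. Then $Y_j$ satisfies no non-trivial homogeneous algebraic differential equation with coefficients in $\C[1/z]$.
\end{lemma}

\begin{proof}
1. In both cases $b_k\neq0$, and $B_j$ continues along all admissible paths. By \eqref{H} and \eqref{logs}, the singular part of $B_j^+$ at $\nu_k$ is
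\[
c_{jk}\Bigl(\frac{b_k}{E-\nu_k}+B_k(E)\log(E-\nu_k)\Bigr).
\]
So \eqref{stokes} holds, with the same $S_{jk}$, when $e^{\nu_kz}$ and $F_k$ are replaced by $b_ke^{\nu_kz}$ and $B_k$.

2. Consider formal series $Y=e^{\omega z}\sum_{n\geq0}d_n(-z)^{-n}$, $\omega\geq0$, whose Borel transform $B(\zeta)=\sum d_{n+1}\zeta^n/n!$ converges near $0$ and continues along the rays $\arg\zeta=\pm\pi/4$. These include $1/z$ and all $Y_k$. For $R>0$ put
\[
\Lambda^\pm Y=e^{\omega z}\Bigl(d_0+\int_0^{R(1\pm i)}B(\zeta)e^{\zeta z}d\zeta\Bigr),
\]
and let $z\to-\infty$. The operators $\Lambda^\pm$ commute with $d/dz$. Products of series correspond to convolutions along the rays. So this class is closed under products, and $\Lambda^\pm$ are multiplicative up to $O(e^{Rz})$. If $R$ is not one of the $\nu_l$, Step 1 gives
\begin{equation}\label{st2}
\Lambda^+Y_k=\sum_{\nu_k\leq\nu_l<R}S_{kl}\,\Lambda^-Y_l+O(e^{Rz}),
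\end{equation}
and the same holds for all derivatives.

3. Let $\mathcal P$ be the ring of polynomials over $\C[1/z]$ in indeterminates $u_k^{(n)}$, $k\geq1$, $n\geq0$. Grade it by giving $u_k^{(n)}$ the weight $\nu_k$. Let $\mathcal I$ be the ideal of polynomials all of whose weight components vanish under the substitution $u_k^{(n)}=Y_k^{(n)}$.

The substitution $u_k^{(n)}\mapsto\sum_{l\geq k}S_{kl}u_l^{(n)}$ defines an automorphism $\mathfrak S=\sum_{\omega\geq0}\mathfrak S_\omega$ of the completion of $\mathcal P$ by weight. Here $\mathfrak S_\omega$ raises the weight by $\omega$, and $\mathfrak S_0$ is the identity. On a given polynomial, only finitely many $\mathfrak S_\omega$ with bounded $\omega$ are non-zero.

We claim that $\mathfrak S_\omega\mathcal I\subset\mathcal I$. Let $P\in\mathcal I$ have weight $\omega_0$. By Step 2, $P(\Lambda^+Y)=O(e^{Rz})$. Inserting \eqref{st2}, we get
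\[
\sum_{\omega_0+\omega<R}\Lambda^-\bigl[(\mathfrak S_\omega P)(Y)\bigr]=O(e^{Rz}).
\]
If one of the series in brackets were non-zero, the one of lowest weight would dominate the sum, by Watson's lemma. So they all vanish. As $R$ is arbitrarily large, the claim follows.

Write $\log\mathfrak S=\sum_{\omega>0}\Delta_\omega$. The logarithm of a unipotent automorphism is a derivation, so each $\Delta_\omega$ is a derivation over $\C[1/z]$. By the claim it preserves $\mathcal I$. Let $\mathfrak g$ be the Lie algebra generated by the $\Delta_\omega$. It is spanned by homogeneous elements. A homogeneous $X\in\mathfrak g$ of weight $\omega>0$ acts by $Xu_k^{(n)}=x_ku_l^{(n)}$, with $x_k\in\C$, if $\nu_k+\omega=\nu_l$. If there is no such $l$, then $Xu_k^{(n)}=0$.

4. Suppose that $\mathcal I$ contains a non-zero homogeneous polynomial $P$ in $u_j,\dots,u_j^{(r)}$. Take it of least order $r$, and of least degree for that order. Then $p_n=(\partial P/\partial u_j^{(n)})(Y_j)$ satisfy $p_r\neq0$.

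If $X$ is homogeneous and $Xu_j$ is a non-zero multiple of $u_l$, then $XP\in\mathcal I$ means that $\sum_{n\leq r}p_nY_l^{(n)}=0$. This can hold for at most $r$ indices $l$. Indeed, the Wronskian of $r+1$ distinct series $Y_l$ is non-zero, since its leading coefficient is $\prod b_l$ times the Vandermonde determinant of the $\nu_l$. Hence the space $\mathfrak gu_j$ is finite-dimensional.

Choose homogeneous $X_1,\dots,X_m$ that span a complement in $\mathfrak g$ to the annihilator of $u_j$. By the Poincar\'e--Birkhoff--Witt theorem, the $\mathfrak g$-module generated by $u_j$ is spanned by the elements
\begin{equation}\label{pbw}
X_1^{n_1}\cdots X_m^{n_m}u_j .
\end{equation}

5. The zeros $\nu_l$ contain no infinite arithmetic progression. For $\frac23\nu_l^{3/2}=\pi(l-\frac14)+O(\nu_l^{-3/2})$ by \cite[\S9.9]{DLMF}. So along a progression $\nu+n\omega$, the second differences of $\frac23(\nu+n\omega)^{3/2}$ would lie in $\pi\mathbb Z+O(n^{-3/2})$. They are in fact asymptotic to $\frac12\omega^{3/2}n^{-1/2}$.

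It follows that each $u_k$ is annihilated by a power of each $X_i$. So only finitely many of the elements \eqref{pbw} are non-zero, and the module is finite-dimensional. But $\mathfrak S=\exp\sum\Delta_\omega$, so the module contains $\mathfrak S_{\nu_k-\nu_j}u_j=S_{jk}u_k$ for every $k>j$. This contradicts Lemma \ref{lem7}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
By \eqref{I} and \eqref{Gf}, $I_{\mathcal C_*}(z)$ is a non-zero constant times
\[
z\,r^{-3/2}e^{-ir^5/15}\,G_0^{(j)}(-r^2/2),
\]
where $r$ is an algebraic function of $z$. So if $G_0^{(j)}$ were differentially algebraic, $I_{\mathcal C_*}$ would be too. Likewise, if $f_j$ were differentially algebraic, so would be $h_j$.

By Lemma \ref{lem5} and \eqref{local}, these two functions have the asymptotic series $Y_j$ of Lemma \ref{lem8} in a sector about the positive axis. The series may therefore be differentiated. Since $e^{\nu_jz}$ is exponentially large there, an algebraic differential equation for either function implies that its homogeneous part of highest degree is satisfied by $Y_j$. After division by a power of $z$, this contradicts Lemma \ref{lem8}.
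\end{proof}

\section{Concluding remarks}

Theorem \ref{thm1} expresses the solution of the inflection problem and its scattering operator through one family of functions $F_j$, given by the series \eqref{series}. Theorem \ref{thm2} shows that these are new transcendents. It does not rule out other integral representations with equally transcendental amplitudes.

We have treated the inner problem with the Dirichlet condition. The Neumann problem and zeros of the curvature of higher order have a similar structure, but are not considered here. Lemma \ref{lem7} also leaves open whether every coefficient $S_{jk}$ with $k>j$ is non-zero.

\end{document}
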